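# A short proof that greedy achieves ratio 5/4 for independent sets in subcubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krysta, Mari and Zhi proved that the minimum-degree greedy algorithm, with suitable tie-breaking, is an $O(n^2)$-time $5/4$-approximation for maximum independent set in graphs of maximum degree at most 3. No tie-breaking achieves a better ratio. We give a short, self-contained proof, consisting of one counting formula and two lemmas. It applies to their original algorithm.

## 1. Introduction

Graphs are finite and simple. A graph is *subcubic* if all degrees are at most 3, and *cubic* if all degrees equal 3. We write $\alpha(G)$ for the independence number. A *greedy* algorithm repeatedly picks a vertex of minimum degree in the remaining graph and deletes it together with its neighbours. The picked vertices form an independent set. The only freedom lies in how ties are broken.

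**Previous results.** With arbitrary tie-breaking, the approximation ratio on subcubic graphs is $5/3$ (Halldórsson and Radhakrishnan [3]). Halldórsson and Yoshihara [4] gave a rule with ratio $3/2$ and showed that no rule beats $5/4$. Their claim of ratio $9/7$ was later retracted; see [5]. Krysta, Mari and Zhi [5] closed the gap with an $O(n^2)$-time algorithm, Greedy★, of ratio $5/4$. Theirs is the only proof of this result that I know of. Non-greedy local search achieves ratios slightly below $6/5$, with far larger running times [1, 2].

We prove the theorem of [5] for the algorithm of Section 2, which includes Greedy★ as a special case.

**Theorem.** *On every subcubic graph $G$ with $n$ vertices, the algorithm of Section 2 is greedy and can be implemented in $O(n^2)$ time. However its free choices are made, its output $A$ satisfies $5|A|\ge 4\alpha(G)$.*

**What is taken from [5].** The algorithm and the weights in the potential come from [5]. So does the plan of proving inductively that the potential is at least $-1$, with equality forcing coloured configurations that the algorithm would have preferred.

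**What is new.** Two changes remove most of the original argument. The comparisons refer to the arXiv version of [5].

1. *A different induction hypothesis.* The hypothesis in [5] involves three kinds of black and white reductions, a class of "potentially problematic" graphs, and an exception for "bad odd backbones". Each needs its own argument to pass from a subgraph back to its parent. We give each component a root and use a single certificate, called a *chain*. A chain passes back to the parent unchanged (Lemma 1).

2. *A count in place of the case tables.* In [5] the potential is tracked through loans and debts. It is checked by hand on the colourings of a catalogue of basic reductions, and several technical claims extend these checks to eight extended reductions. We write the potential as a count of vertices and edges and evaluate a whole step at once. In the main case, we only need to ask whether the step deletes an edge with both ends outside the optimum.

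The proof uses no result from the literature.

## 2. The algorithm

A *thread* is a path with at least two edges whose two distinct ends have degree 3 and whose inner vertices have degree 2. It is *even* or *odd* according to its number of edges. A *pendant cycle* is a cycle with at most one vertex of degree 3. We identify subgraphs with their vertex sets when convenient.

### Graphs with no cubic component

In each *step*, take a component $H$ of the remaining graph that contains a vertex of minimum degree. Pick some vertices of $H$, as specified below, and delete their closed neighbourhood $R$.

We call $H$ a *piece*. The components of $H-R$ are its *children*, and each of them is later a piece itself. The vertices of $H-R$ with a neighbour in $R$ are the *contacts* of the step.

Every piece has a *root*. The root of a child is any contact in it. The root of a component of the input is any vertex of degree at most 2. In both cases the root has degree at most 2 in its piece.

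The step follows the first of these rules that applies to $H$.

* **Rule 1.** If $H$ has a vertex $s$ of degree at most 1, pick $s$, so that $R=N_H[s]$. Failing that, if $H$ has a pendant cycle $R$, list it as $t_0s_1t_1s_2\dots$, starting from its vertex of degree 3 if there is one. Pick $s_1,\dots,s_k$, where $k=\lfloor |R|/2\rfloor$.

* **Rule 2.** If $H$ has an even thread, choose an even thread $R=t_0s_1t_1\dots s_kt_k$ such that at most one component of $H-R$ contains an even thread of $H$. Pick $s_1,\dots,s_k$.

* **Rule 3.** Otherwise the root is an inner vertex of an odd thread $t_0s_1t_1\dots s_kt_ku$, listed from either end. Pick $s_1,\dots,s_k$, so that $R=t_0s_1t_1\dots s_kt_k$.

**The rules can be carried out.** For Rule 2, fix a vertex $a$ of $H$ and take an even thread $R$ at maximum distance from $a$. If $R'$ is an even thread disjoint from $R$, then a shortest path from $a$ to $R'$ avoids $R$. So every such $R'$ lies in the child containing $a$.

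For Rule 3, the root has degree 2. Since there is no pendant cycle, the root is an inner vertex of a thread. This thread is odd because Rule 2 does not apply.

Distinct threads have disjoint interiors. Hence a step takes $O(n)$ time using breadth-first search, and the total time is $O(n^2)$.

**The algorithm is greedy.** This is clear when $H$ has a vertex of degree at most 1. Otherwise the remaining graph has minimum degree 2, so $s_1$ is a legal pick. When $s_i$ with $i\ge2$ is about to be picked, it has lost its neighbour $t_{i-1}$, so its degree is at most 1. Every other remaining vertex has lost at most one neighbour during the step, namely $t_0$, so its degree is at least 1.

### Cubic components

Cubic components are treated last, one at a time. In such a component $K$, fix a vertex $x$. For each of the four vertices $v\in N[x]$, try picking $v$ and then running the algorithm above on $K-N[v]$, which has no cubic component. Keep the best of the four runs. The resulting sequence of picks is greedy, and the total time is still $O(n^2)$.

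### Relation to Greedy★

This paragraph is not used in the proof. Threads are the "backbones" of [5], and Greedy★ makes particular choices within our rules.

* Its Point, Edge, Path, Branching, Cycle and Loop reductions are Rule 1.
* Its even-backbone rule ensures that if two other even threads lay in different children, one would have a contact as an inner vertex. A thread contained in a child has no such vertex, so the condition of Rule 2 holds.
* Its odd-backbone rule takes a most recently created thread. In a child, such a thread passes through a contact, which we take as the root. This is Rule 3.
* It treats a cubic graph as above.

## 3. The potential

Fix a run on a graph $G$ with no cubic component, and let $A$ be its output. Fix a maximum independent set $I$. Call the vertices of $I$ *black* and all other vertices *white*. An edge is *white* if both its ends are white. Every other edge has one end of each colour.

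For $X\subseteq V(G)$, let $d_X$ denote degree in $G[X]$ and let $e(X)$ be the number of edges of $G[X]$. Define

$$\Phi(X)=5|A\cap X|-4|I\cap X|-\sum_{v\in X\setminus I}\bigl(3-d_X(v)\bigr). \tag{1}$$

Summing $d_X$ over the white vertices counts each white edge twice and every other edge once. Therefore

$$\Phi(X)=5|A\cap X|-3|X|-|I\cap X|+e(X)+e(X\setminus I). \tag{2}$$

Suppose a step deletes $R$ from a piece $H$. Let $p$ be the number of edges between $R$ and $H-R$, and let $p_w$ of these be white. By (2),

$$\Phi(H)=\Phi(R)+p+p_w+\sum_{C\text{ a child of }H}\Phi(C). \tag{3}$$

## 4. Chains and the induction

A vertex is *heavy* in a piece $H$ if it has degree 3 in $H$, or if it is the root of $H$ and has degree 2 in $H$.

**Definition.** A *chain* of $H$ is a sequence $t_0s_1t_1\dots s_kt_k$ of vertices of $H$, with $k\ge1$, that are distinct except that $t_0=t_k$ is allowed, and that satisfy:

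* **(C1)** $N_H(s_i)=\{t_{i-1},t_i\}$ for every $i$;
* **(C2)** $t_0$ and $t_k$ are equal, adjacent, or both heavy.

A chain is *black* if all the $s_i$ are black, and *white* if all the $s_i$ are white.

For example, an even thread is a chain. A vertex $s$ whose only neighbour is $t$ gives the chain $t\,s\,t$. The point of the definition is that giving the $t_i$ more neighbours cannot destroy a chain.

**Lemma 1.** *Let $C$ be a child of $H$, and let $P$ be a chain of $C$ in which no $s_i$ is a contact of the step on $H$. Then $P$ is a chain of $H$. If Rule 1 does not apply to $H$, then $P$ contains an even thread of $H$.*

*Proof.* Each $s_i$ has the same neighbours in $H$ as in $C$. A vertex that is heavy in $C$ has degree 3 in $H$, because the root of $C$ is a contact. So $P$ is a chain of $H$.

Suppose two distinct vertices $t_i,t_j$ have degree 3 in $H$. Such a pair with $|i-j|$ minimum bounds an even thread of $H$ inside $P$. If there is no such pair, then by (C2) the ends of $P$ are equal or adjacent. In that case either $P=t\,s\,t$ and $s$ has degree 1 in $H$, or $P$ spans a pendant cycle of $H$. So Rule 1 applies. ∎

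**Lemma 2.** *Every piece $H$ satisfies $\Phi(H)\ge-1$. If $\Phi(H)=-1$, then $H$ has a chain whose colour is opposite to that of its root.*

*Proof.* We use induction on $|H|$, so the lemma holds for the children of $H$, if there are any. Call a child $C$ *negative* if $\Phi(C)=-1$, and let $q$ be the number of negative children. By (3),

$$\Phi(H)\ge \Phi(R)+p+p_w-q. \tag{4}$$

The induction hypothesis and Lemma 1 give the following.

> $(*)$ If all contacts in a negative child $C$ have the same colour, then $H$ has a chain of the other colour. If moreover the step follows Rule 2 or 3, then $C$ contains an even thread of $H$.

Indeed, the root of $C$ is a contact, so $C$ has a chain of the other colour. None of the $s_i$ of this chain can be a contact, so Lemma 1 applies.

Put $k=|A\cap R|$ and $b=|I\cap R|$.

**Case 1: the step follows Rule 1.** Here $R$ induces a single vertex, an edge or a cycle. By (1), respectively,

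$$\Phi(R)\ge1,\qquad \Phi(R)=1-2b,\qquad \Phi(R)=3(k-b)-(|R|-2k).$$

In each case $b\le k$, so $\Phi(R)\ge-1$. Every child is joined to $R$, so $q\le p$. Hence (4) gives $\Phi(H)\ge-1$.

Suppose $\Phi(H)=-1$. Then $q=p$ and $p_w=0$, and $R$ is an edge or an odd cycle with $b=k$. We show that $H$ has chains of both colours.

For each colour, $R$ can be listed as $t_0s_1\dots s_kt_k$ with $t_0,t_k$ equal or adjacent and with all $s_i$ of that colour. For an edge $xy$, use $xyx$ and $yxy$. An odd cycle can be written as $v_0v_1\dots v_{2k}$ with exactly the odd-indexed vertices black; use this listing and $v_1\dots v_{2k}v_0$. Such a listing is a chain of $H$ provided that no $s_i$ has a neighbour in $H-R$.

If $p=0$, both listings are chains. If $p>0$, exactly one vertex $y\in R$ has neighbours in $H-R$, so the listing of the colour opposite to $y$ is a chain. Since $p_w=0$, all contacts also have the colour opposite to $y$. Since $q=p>0$, there is a negative child, and $(*)$ gives a chain of the colour of $y$.

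**Set-up for Rules 2 and 3.** Now $R$ is a path $t_0s_1t_1\dots s_kt_k$ whose inner vertices have degree 2 in $H$. Let $c=1$ if $t_0t_k$ is an edge, and $c=0$ otherwise. Then

$$(c,p)\in\{(0,4),(1,2)\}\ \text{ under Rule 2},\qquad (c,p)=(0,3)\ \text{ under Rule 3}.$$

Let $z=e(R\setminus I)+p_w$ be the number of white edges of $H$ that meet $R$. We have $|R|=2k+1$ and $e(R)=2k+c$, so (2) and (4) give

$$\Phi(H)\ge (k-b)+z+c+p-3-q. \tag{5}$$

By the rules, at most one child contains an even thread of $H$ under Rule 2, and none does under Rule 3.

**Case 2: Rule 2 or 3, and $z\ge1$.** The only way to have $b>k$ is for $t_0,\dots,t_k$ all to be black. These vertices cover every edge of $H$ that meets $R$, so this would force $z=0$. Hence $b\le k$, and (5) gives

$$\Phi(H)\ge c+p-2-q=\lfloor p/2\rfloor-q.$$

By $(*)$, a negative child joined to $R$ by only one edge contains an even thread of $H$. Thus $p\ge 2q-1$ under Rule 2, where $p$ is even, and $p\ge2q$ under Rule 3. In both cases $q\le\lfloor p/2\rfloor$, so $\Phi(H)\ge0$.

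**Case 3: Rule 2 or 3, and $z=0$.** Every edge of $H$ that meets $R$ has one end of each colour. So all the $t_i$ have one colour, while all the $s_i$ and all contacts have the other. Since $b\le k+1$, inequality (5) gives

$$\Phi(H)\ge p-4-q.$$

Also $c=0$, because $t_0$ and $t_k$ have the same colour. By $(*)$, every negative child contains an even thread of $H$.

Under Rule 2 we therefore have $p=4$ and $q\le1$, so $\Phi(H)\ge-1$. Equality requires a negative child. In that event $R$ is a chain of the colour of the contacts, and $(*)$ gives a chain of the other colour.

Under Rule 3 we have $p=3$ and $q=0$, so again $\Phi(H)\ge-1$. Every edge of the odd thread meets $R$, so the colours alternate along the thread. The root splits it into two paths of positive length, one of which has even length. Both ends of that path are heavy, so it is a chain, and its colour is opposite to that of the root. ∎

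## 5. Proof of the theorem

Section 2 showed that the algorithm is greedy and runs in $O(n^2)$ time. Both $|A|$ and $\alpha$ are additive over components, so we may assume that $G$ is connected.

Suppose first that $G$ is not cubic, so that $G$ is itself a piece. By (1),

$$5|A|-4\alpha(G)=\Phi(G)+D,\qquad\text{where } D=\sum_{v\text{ white}}\bigl(3-d_G(v)\bigr)\ge0. \tag{6}$$

If $\Phi(G)\ge0$, we are done. Otherwise Lemma 2 gives $\Phi(G)=-1$, together with a chain whose vertex $s_1$ has the colour opposite to the root. Both $s_1$ and the root have degree at most 2, and one of them is white. So $D\ge1$, and $5|A|\ge4\alpha(G)$.

Now suppose that $G$ is cubic. A maximum independent set meets $N[x]$, so it contains one of the four trial vertices $v$. For this $v$ we have $\alpha(G-N[v])=\alpha(G)-1$. Applying the non-cubic case to the components of $G-N[v]$ gives

$$5|A|\ge5+4\bigl(\alpha(G)-1\bigr)=4\alpha(G)+1. \tag{7}$$

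This proves the theorem. ∎

## 6. The additive refinement

It is remarked in [5] that trying every minimum-degree vertex as the first pick improves the guarantee to $5|A|\ge4\alpha(G)+1$, which matches the examples of [4] exactly. Our proof gives this too, using at most four runs.

**Corollary.** *In a nonempty connected subcubic graph $G$, a greedy independent set $A$ with $5|A|\ge4\alpha(G)+1$ can be found in $O(n^2)$ time.*

*Proof.* The computation (7) applies whenever we first pick a vertex $v$ that lies in a maximum independent set and then run the algorithm on $G-N[v]$. This covers cubic graphs. It also covers graphs with a vertex of degree at most 1, since such a vertex lies in a maximum independent set.

So assume that $G$ has minimum degree 2. Let $U$ consist of two vertices of degree 2, or of the only such vertex if there is just one. Try each vertex of $U$ as the first pick, also run the unmodified algorithm, and keep the best result.

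If $U$ contains a black vertex, then (7) applies. If $U$ consists of two white vertices, then $D\ge2$, and (6) and Lemma 2 give the bound for the unmodified run. In the remaining case, $G$ has exactly one vertex of degree at most 2. This vertex is white and is the root. Then $G$ has no black chain, so $\Phi(G)\ge0$ by Lemma 2. Since $D=1$, the bound follows from (6). ∎
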